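\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Navier--Stokes--Maxwell solutions with rough fields]{Solutions of the
Navier--Stokes--Maxwell system\\ with rough electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether the three-dimensional incompressible
Navier--Stokes--Maxwell system has a global weak solution for every datum of
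finite energy. Ars\'enio and Gallagher constructed such solutions when the
electromagnetic field is small in $\dot H^s$, with $s\in[\frac12,\frac32)$. We
remove all Sobolev regularity from their theorem. The initial velocity is
arbitrary in $L^2$, and we only ask that the energy density of the vacuum
evolution of the initial field have a small Newtonian potential. As a
consequence, after a random change of signs in the Fourier transform of the
field, any datum of finite energy has a local solution almost surely, and a
global one with a probability that tends to one as the randomization is refined.
The problem for arbitrary data remains open.

The proof rests on a new multiplier theorem for the wave group in a Kato class,
and on an estimate on the Stokes flow which uses the finite speed of light.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Cauchy problem on $\R^3$ for the system
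\begin{equation}\label{NSM}
\left\{
\begin{aligned}
&\partial_t u+u\cdot\nabla u-\mu\Delta u=-\nabla p+j\times B\,, &&\Div u=0\,,\\
&\tfrac1c\partial_tE-\nabla\times B=-j\,, &&j=\sigma(cE+u\times B)\,,\\
&\tfrac1c\partial_tB+\nabla\times E=0\,, &&\Div B=0\,.
\end{aligned}
\right.
\end{equation}
It couples the velocity $u$ and pressure $p$ of a viscous conducting fluid to an
electromagnetic field $F=(E,B)$ through the current $j$. The viscosity $\mu$, the
conductivity $\sigma$ and the speed of light $c$ are fixed positive numbers, on
which all constants may depend. We write $\|\cdot\|$ for the norm of
$L^2(\R^3)$.

A \emph{datum of finite energy} is a pair $(u_0,F_0)\in L^2$ with
$\Div u_0=\Div B_0=0$. Its energy is $\E_0=\frac12(\|u_0\|^2+\|F_0\|^2)$. A
\emph{weak solution} is a distributional solution of~\eqref{NSM}, with that datum,
such that for all times
\begin{equation}\label{energy}
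\frac12\big(\|u(t)\|^2+\|F(t)\|^2\big)
+\int_0^t\Big(\mu\|\nabla u\|^2+\frac1\sigma\|j\|^2\Big)\,d\tau\leq\E_0\,.
\end{equation}

When $F\equiv0$, Leray~\cite{Le} obtained global weak solutions for all data of
finite energy, by compactness. For the full system, \eqref{energy} only gives weak
convergence of $j$ and $B$, and this does not identify the limit of $j\times B$.
The difficulty is already present when $u$ is prescribed: Yu~\cite{Yu} showed, on
the torus, that velocities tending to zero in $L^2_tH^{3/2}$ can produce a
non-zero defect in the Lorentz force.

In two dimensions, Masmoudi~\cite{Ma} solved the system globally for large
$F_0\in H^s$, $s>0$, and the latest version of the work of Miao and
Zheng~\cite{MZ} reaches the energy space. In three dimensions, global solutions
for data with $(u_0,F_0)$ small at the level of $\dot H^{1/2}$ are built
in~\cite{IK,GIM}, and uniformly in $c$ in~\cite{HIS}. A class of axisymmetric
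solutions is treated in~\cite{AHH}. For an arbitrary velocity $u_0\in L^2$, the
best result we know of is the theorem of Ars\'enio and
Gallagher~\cite[Theorem~1.1]{AG}. It gives a global weak solution if, for some
$s\in[\frac12,\frac32)$ and some large constant $C$,
\begin{equation}\label{AGcondition}
C\,\|F_0\|_{\dot H^s}\,\E_0^{s-\frac12}\,e^{C\E_0}\leq1\,.
\end{equation}

Condition~\eqref{AGcondition} asks for at least half a derivative on the field.
Our purpose is to show that no derivative is needed. What matters is that the
field should not focus too much energy on small sets.

\subsection{The global result}

Let $F^\circ(t)$, $t\in\R$, be the solution with datum $F_0$ of Maxwell's equations
in vacuum, that is with $j=0$. We set
\begin{equation}\label{potential}
\Pot(F_0):=\sup_{t\in\R,\ y\in\R^3}e^{-\frac12\sigma c^2|t|}
\int_{\R^3}\frac{|F^\circ(t,x)|^2}{|x-y|}\,dx\,.
\end{equation}
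Boundedness of such a Newtonian potential is the global form of the Kato condition
from the theory of Schr\"odinger operators~\cite{AS}.

\begin{thm}\label{main}
There is a constant $C_*>0$ such that every datum of finite energy satisfying
\begin{equation}\label{small}
C_*\,\Pot(F_0)\,(1+\E_0)\,e^{C_*\|u_0\|^2}\leq1
\end{equation}
gives rise to a global weak solution of~\eqref{NSM}, with
\[
u\in L^1_{\rm loc}(\R^+;L^\infty)\,,\quad F\in C(\R^+;L^2)\,,\quad
\sup_{t\geq0}\Pot(F(t))\leq C_*e^{C_*\|u_0\|^2}\Pot(F_0)\,.
\]
If moreover $F_0\in H^s$ for some $s\in(0,\frac32)$, without any smallness in that
space, then $F\in L^\infty(\R^+;H^s)$ and $E\in L^2(\R^+;H^s)$. When $s\geq\frac12$,
one also has $u\in L^1(\R^+;\dot B^{3/2}_{2,1})+L^2(\R^+;\dot B^{3/2}_{2,1})$.
\end{thm}

\begin{rema}
The vacuum evolution preserves $|\hat F_0(\xi)|$, so~\eqref{embed} below gives
\[
\Pot(F_0)\lesssim\|F_0\|_{\dot H^{1/2}}^2\qquad\text{and}\qquad
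\Pot(F_0)\lesssim\|\hat F_0\|_{L^{3/2}}^2\,.
\]
By the first bound and interpolation, \eqref{AGcondition} with $C$ large
implies~\eqref{small}. Thus Theorem~\ref{main} contains~\cite[Theorem~1.1]{AG},
including its regularity statements. The second bound shows that it goes further.
If $a\neq0$ is a Schwartz field with compact spectrum, it applies to small
multiples of
\[
E_0(x)=\sum_{m\geq1}m^{-2}\cos(2^mx_1)\,a(x)\,,\qquad B_0=0\,,
\]
which lie in no space $H^s$ with $s>0$. Note also that the electromagnetic energy
enters~\eqref{small} linearly, while it enters~\eqref{AGcondition} exponentially.
\end{rema}

\begin{rema}
The kernel in~\eqref{potential} is dictated by the fluid. For a unit vector $e$,
the Stokes fundamental solution $\mathcal O$ satisfies
$e\cdot\mathcal O(x)e\approx|x|^{-1}$. Hence the steady velocity created by the
force $|F|^2e$ is bounded if and only if the Newtonian potential of $|F|^2$ is.
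\end{rema}

\subsection{Large data}

For short times, smallness is only needed at high frequencies. The truncations
$S_m$ are defined in the appendix.

\begin{thm}\label{local}
Consider a datum of finite energy such that
\[
\liminf_{m\to\infty}\Pot\big((1-S_m)F_0\big)=0\,.
\]
Then~\eqref{NSM} has a weak solution on some interval $[0,T]$, $T>0$, with
$u\in L^1([0,T];L^\infty)$.
\end{thm}

These theorems reach the energy space itself for random data. We use a Wiener
randomization, as in~\cite{ZF,BOP}, following the approach of~\cite{BT}. Fix
$\ell\in(0,1]$, and let $(g_k)_{k\in\mathbb Z^3}$ be uniform random signs,
independent except for the relation $g_{-k}=g_k$. Define $F_0^\omega$ by
\[
\hat F_0^\omega=g_k(\omega)\,\hat F_0\quad\text{on the cube }
\ell k+[-\ell/2,\ell/2)^3\,.
\]
This field is real, its magnetic part is divergence free, and
$|\hat F_0^\omega|=|\hat F_0|$. In particular, it has exactly the same Sobolev norms
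as $F_0$.

\begin{cor}\label{random}
Let $(u_0,F_0)$ be any datum of finite energy, with $F_0\neq0$. Almost surely, the
datum $(u_0,F_0^\omega)$ has a weak solution on some time interval. It has a global
weak solution with probability at least
\[
1-C\exp\Big(-\frac{e^{-C\|u_0\|^2}}{C\,\ell\,\|F_0\|^2(1+\E_0)}\Big)\,.
\]
\end{cor}

The probability tends to one as $F_0\to0$ in $L^2$, and also as $\ell\to0$ for a
fixed datum of any size. In the latter limit the field is spread over distances of
order $1/\ell$.

\begin{proof}
Take $c=\sigma=1$ (see Section~\ref{strategy}). Let $G$ be the vacuum evolution of
$F_0^\omega$, and $Z_m=\|G\|_{L^8([m,m+2]\times\R^3)}$ for $m\in\mathbb Z$. A function
with spectrum in two cubes of side $\ell$ satisfies
$\|f\|_{L^8}\lesssim\ell^{9/8}\|f\|$. The inequalities of Minkowski and Khintchine
therefore give
\[
\|Z_m\|_{L^q_\omega}\lesssim\sqrt q\,\ell^{9/8}\|F_0\|\qquad(q\geq8)\,.
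\]
Let $t\in[m,m+1]$ and $\rho=\min(r,1)$. By finite speed of propagation and
H\"older's inequality,
\[
\int_{|x-y|<r}|G(t)|^2\,dx\leq\frac1\rho\int_t^{t+\rho}\!\!\int_{|x-y|<2r}|G|^2\,dxd\tau
\lesssim\rho^{-1/4}r^{9/4}Z_m^2\,.
\]
We integrate against $r^{-2}dr$, using this bound for $r\leq1/\ell$ and the bound
$\|F_0\|^2$ for $r>1/\ell$. This yields
\[
\Pot(F_0^\omega)^{1/2}\lesssim\ell^{1/2}\|F_0\|+\ell^{-5/8}\sum_me^{-|m|/4}Z_m\,,
\]
and the right side has $L^q_\omega$ norm $O(\sqrt{q\ell}\,\|F_0\|)$. By Markov's
inequality with an optimal $q$, the event $\Pot(F_0^\omega)>\lambda\ell\|F_0\|^2$ has
probability at most $Ce^{-\lambda/C}$. Theorem~\ref{main} then gives the second
claim.

The same bound shows that the expectation of $\Pot((1-S_m)F_0^\omega)$ tends to
zero. By Fatou's lemma, Theorem~\ref{local} applies almost surely.
\end{proof}

\begin{rema}
We do not prove the full analogue of Leray's theorem, that is, global existence for
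\emph{every} datum of finite energy. Theorem~\ref{main} keeps a smallness
assumption. Moreover, for each $s<\frac12$, there are arbitrarily small fields in
$H^s$ for which $\Pot$ is infinite, and our results say nothing about them.
\end{rema}

\subsection{Strategy of proof}\label{strategy}

We measure time in units of $(\sigma c^2)^{-1}$, length in units of
$(\sigma c)^{-1}$, and $u,F$ in units of $c$. This reduces the problem to
$c=\sigma=1$, with a new viscosity still called $\mu$. Put
\[
L_0F=(\nabla\times B,-\nabla\times E)\,,\qquad LF=L_0F-(E,0)\,,
\]
and let $P$ be the Leray projector. We work with the approximate system
\begin{align}
&\partial_tu-\mu\Delta u=S_nP(-v\cdot\nabla v+j\times B)\,,\qquad
v=S_nu\,,\quad j=E+v\times B\,,\label{fluid}\\
&\partial_tF=LF-(v\times B,0)\,,\label{Maxwell}
\end{align}
with datum $(u_0,S_nF_0)$. Its non-linearity is locally Lipschitz on $L^2$, and the
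left side of~\eqref{energy} is constant in time. Hence it has a global solution,
which satisfies~\eqref{energy}, and $v$ and $F$ are continuous in time with values in
every Sobolev space.

With $U(t)=e^{it|D|}$, our norms are
\begin{align*}
\|f\|_\K&=\sup_y\big\||x-y|^{-1/2}f\big\|\,,
&\|\chi\|_\A&=\|\chi\|_{L^\infty}+\|\nabla\chi\|_\K\,,\\
\|f\|_W&=\sup_{t\in\R}e^{-|t|/4}\|U(t)f\|_\K\,,
&\|F\|_X&=\sup_{t\in\R}e^{-|t|/4}\|e^{tL_0}F\|_\K=\Pot(F)^{1/2}\,.
\end{align*}

The general scheme comes from~\cite{AG}: one propagates a norm of the field by
controlling $v$ in a space of multipliers, with a time integrability $L^1+L^2$. In
that paper the two spaces are $\dot H^s$ and $\dot B^{3/2}_{2,1}$. Here they are $X$
and $\A$, and both halves of the argument need new estimates.

Section~\ref{multiplier} shows that $\A$ acts on $W$ by multiplication. This is the
main point, because multiplication might destroy the cancellations which keep a
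wave from focusing. Section~\ref{wave} applies this to the damped Maxwell flow.
Section~\ref{parabolic} bounds the velocity in $\A$. It uses the fact that, on small
scales, the electromagnetic energy density varies slowly compared with the viscous
time. Theorems~\ref{main} and~\ref{local} are proved in Sections~\ref{proof1}
and~\ref{proof2}, and standard tools are collected in the appendix.

We write $a\lesssim b$ for $a\leq Cb$. Constants never depend on $n$.

\section{A multiplier estimate for the wave group}\label{multiplier}

\begin{prop}\label{mult}
For all $\chi\in\A$, $g\in L^2$, $t\in\R$ and $y\in\R^3$,
\[
\big\||x-y|^{-1/2}U(t)(\chi g)\big\|\lesssim
\|\chi\|_\A\big\||x-y|^{-1/2}U(t)g\big\|\,.
\]
In particular, $\|\chi g\|_W\lesssim\|\chi\|_\A\|g\|_W$.
\end{prop}

The case $t=0$ is clear. The norm of $\A$ is invariant under translations,
dilations and complex conjugation, so we may assume $y=0$, $t=1$ and
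$\|\chi\|_\A\leq1$. Write $U=U(1)$ and
\[
N(f)=\big\||x|^{1/2}Uf\big\|\,,\qquad N_1(f)=\big\||x|\,Uf\big\|\,.
\]
By duality, it suffices to prove
\begin{equation}\label{goal}
N(\chi H)\lesssim N(H)\qquad\text{for }\hat H\in C_c^\infty(\R^3\setminus\{0\})\,,
\end{equation}
since this class is dense in $L^2((1+|x|)dx)$ and is preserved by $U$.

Let $R$ be the vector-valued multiplier with symbol $\xi/|\xi|$. Then
\[
U^{-1}xU=x-R=:Y\,,\qquad N_1(f)=\|Yf\|\,.
\]
This is the Lorentz boost of the vector field method~\cite{Kl}. It controls the
distance to the light cone and the angular derivatives. To measure the latter, let
$\Lambda=|x|^{-1}(\frac14-\Delta_{\mathbb S^2})^{1/2}$, so that
\[
\|\Lambda f\|^2=\|\nabla_Tf\|^2+\tfrac14\big\||x|^{-1}f\big\|^2\,,
\]
where $\nabla_T$ is the gradient along the spheres centered at the origin.

\begin{lem}\label{boost}
For $f\in L^2$ and $k\in\mathbb Z$,
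\begin{gather}
\big\|\,||x|-1|^{1/2}f\big\|\lesssim N(f)\lesssim
\|f\|+\big\|\,||x|-1|^{1/2}f\big\|\,,\label{cone}\\
\|\Lambda^{1/2}\widetilde\Delta_kf\|\lesssim2^{k/2}N(f)\,.\label{angular}
\end{gather}
\end{lem}

\begin{proof}
By the Heinz--Kato inequality~\eqref{Heinz}, it is enough to show that, if
$(1+|x|)f\in L^2$,
\[
\|(|x|-1)f\|\lesssim N_1(f)\lesssim\|(1+|x|)f\|\,,\qquad
\|\Lambda\widetilde\Delta_kf\|\lesssim2^kN_1(f)\,.
\]
The upper bound on $N_1$ is immediate from $Y=x-R$. Hardy's inequality in the
Fourier variable gives $\||D|^{-1}f\|\leq2N_1(f)$. Next,
$x\cdot Rf=R\cdot(xf)+2i|D|^{-1}f$, whence
\[
(|x|^2-1)f=x\cdot Yf+R\cdot Yf+2i|D|^{-1}f\,.
\]
Dividing by $1+|x|$, we obtain $\|(|x|-1)f\|\leq6N_1(f)$.

Now let $h=\widetilde\Delta_kf$. By the weighted multiplier theorem, $N_1(|D|h)$ and
$N_1(\nabla h)$ are $O(2^kN_1(f))$. The tangential part of
$Y|D|h=x|D|h+i\nabla h$ is $i\nabla_Th$, so $\|\nabla_Th\|\leq N_1(|D|h)$. Finally,
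Hardy's inequality localized to $\{|x|<\frac12\}$ and the bounds just proved give
\[
\big\||x|^{-1}h\big\|\lesssim\|(|x|-1)\nabla h\|+\|h\|
\lesssim N_1(\nabla h)+N_1(|D|h)\,.\qedhere
\]
\end{proof}

We turn this angular regularity into a weighted inequality. Put
\[
\phi_m(x)=2^{3m}(1+2^m|x|)^{-4}\,,\qquad
\chi_{l,m}=\big(\phi_m*|\Delta_l\chi|^2\big)^{1/2}\,.
\]

\begin{lem}\label{trace}
For $h=\Delta_kH$ and all $l,m\in\mathbb Z$,
\begin{equation}\label{traces}
\sum_{l}2^{l-k}\|\chi_{l,l}h\|^2\lesssim N(h)^2\,,\qquad
\|\chi_{l,m}h\|^2\lesssim2^{m+k-2l}N(h)^2\,.
\end{equation}
\end{lem}

\begin{proof}
On each sphere centered at the origin, $\Lambda^{-1}$ has the kernel
$(2\pi|x-y|)^{-1}$. Indeed, on the sphere of radius $\rho$, both act on harmonics of
degree $d$ as multiplication by $\rho/(d+\frac12)$. For $w\geq0$, Schur's test
applied to $w^{1/2}\Lambda^{-1}w^{1/2}$ on each sphere, followed
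by~\eqref{angular}, gives
\begin{equation}\label{schur}
\int w|h|^2\,dx\lesssim2^kN(h)^2\,\sup_y\int_{|x|=|y|}\frac{w(x)}{|x-y|}\,dS(x)\,.
\end{equation}

We claim that, for any sphere $\Sigma$ and any points $y,z$,
\begin{equation}\label{sphere}
\int_\Sigma\frac{\phi_m(x-z)}{|x-y|}\,dS(x)\lesssim\frac{2^m}{|z-y|}\,.
\end{equation}
By scaling, take $m=0$, and set $\delta=|z-y|$. The area of $\Sigma$ inside any ball
of radius $r$ is $O(r^2)$. Hence $\int_\Sigma\phi_0(x-z)\,dS\lesssim1$, which handles
the region $|x-y|\geq\delta/2$. The remaining region contributes
$O(\delta(1+\delta)^{-4})$, and the claim follows.

By the weighted Littlewood--Paley inequality,
\[
\sup_y\int\sum_l\frac{2^{2l}|\Delta_l\chi(z)|^2}{|z-y|}\,dz
\lesssim\|\nabla\chi\|_\K^2\leq1\,.
\]
Together with~\eqref{sphere}, this shows that the supremum in~\eqref{schur} is $O(1)$
for $w=\sum_l2^l\chi_{l,l}^2$, and $O(2^{m-2l})$ for $w=\chi_{l,m}^2$.
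\end{proof}

\begin{proof}[Proof of Proposition~\ref{mult}]
We split $\chi H=\Pi+Q$, where
\[
\Pi=\sum_kS_{k-3}\chi\,\Delta_kH\,,\qquad
Q=\sum_k\sum_{l\geq k-3}\Delta_l\chi\,\Delta_kH\,.
\]

\emph{The paraproduct.} Fix $k$ and let $h=\Delta_kH$. We show that
\begin{equation}\label{para}
N(S_{k-3}\chi\,h)\lesssim N(h)\,.
\end{equation}
If a function $f$ is written as $a_q+b_q$ for each $q\in\mathbb Z$, then summation
over the shells $|x|\approx2^q$ gives
\begin{equation}\label{Kfunctional}
N(f)^2\lesssim\sum_q\big(2^{-q}N_1(a_q)^2+2^q\|b_q\|^2\big)\,.
\end{equation}
Conversely, $h_q'=\widetilde\Delta_kU^{-1}(\mathbf 1_{|x|\leq2^q}Uh)$ and
$h_q''=h-h_q'$ satisfy
\begin{equation}\label{split}
\sum_q\big(2^{-q}N_1(h_q')^2+2^q\|h_q''\|^2\big)\lesssim N(h)^2\,.
\end{equation}
Set $\chi^q=S_{k+\min(q,-3)}\chi$ and decompose $S_{k-3}\chi\,h=a_q+b_q$ with
\[
a_q=\chi^qh_q'\,,\qquad b_q=\chi^qh_q''+(S_{k-3}\chi-\chi^q)h\,.
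\]
Since $\Delta_l\chi$ has spectrum in a ball of radius $2^{l+1}$, we have for all
$x,z$
\begin{equation}\label{pointwise}
|\Delta_l\chi(x)|+2^{-l}|\nabla\Delta_l\chi(x)|\lesssim\chi_{l,l}(x)
\leq(1+2^l|x-z|)^2\chi_{l,l}(z)\,,
\end{equation}
and also $\chi_{l,l}\lesssim1$. In particular,
\begin{equation}\label{bq}
\|b_q\|\lesssim\|h_q''\|+\sum_{l\geq k+q}\|\chi_{l,l}h\|\,.
\end{equation}

For $a_q$, we write $Ya_q=\chi^qYh_q'-[R,\chi^q]h_q'$. Both $h_q'$ and $\chi^qh_q'$
have spectrum in $\{2^{k-3}\leq|\xi|\leq2^{k+3}\}$. On such functions, $R$ is the
convolution with $\kappa_k=2^{3k}\kappa(2^k\cdot)$, for a fixed Schwartz function
$\kappa$. Thus
\[
[R,\chi^q]h_q'(x)=\int\kappa_k(x-z)\big(\chi^q(z)-\chi^q(x)\big)h_q'(z)\,dz\,.
\]
By~\eqref{pointwise},
\[
|\chi^q(z)-\chi^q(x)|\lesssim|x-z|(1+2^k|x-z|)^2\sum_{l<k+q}2^l\chi_{l,l}(z)\,.
\]
Young's inequality and $h_q'=h-h_q''$ now give
\begin{equation}\label{aq}
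N_1(a_q)\lesssim N_1(h_q')+2^q\|h_q''\|+\sum_{l<k+q}2^{l-k}\|\chi_{l,l}h\|\,.
\end{equation}
Put $\beta_l=2^{(l-k)/2}\|\chi_{l,l}h\|$. The sum in~\eqref{bq} multiplied by
$2^{q/2}$, and the sum in~\eqref{aq} multiplied by $2^{-q/2}$, are both bounded by
$\sum_l2^{-|l-k-q|/2}\beta_l$. Therefore~\eqref{Kfunctional}, \eqref{split} and the
first bound in~\eqref{traces} prove~\eqref{para}. The terms of $\Pi$ have spectra in
dyadic annuli, so the weighted Littlewood--Paley inequalities yield
$N(\Pi)\lesssim N(H)$.

\emph{The remainder.} By the Cauchy--Schwarz inequality,
\[
|\Delta_m(\Delta_l\chi\,h)|^2\lesssim(\phi_m*|\Delta_l\chi|^2)(\phi_m*|h|^2)\,.
\]
We integrate, and use $\phi_m*\phi_m\lesssim\phi_m$ and the second bound
in~\eqref{traces}, to find
\[
\|\Delta_m(\Delta_l\chi\,\Delta_kH)\|\lesssim2^{(m+k-2l)/2}N(\Delta_kH)\,.
\]
If $l\geq k+3$, the left side vanishes unless $|m-l|\leq3$. If $k-3\leq l\leq k+2$,
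it vanishes unless $m\leq k+5$. Consequently
\[
\|\Delta_mQ\|\lesssim\sum_k2^{-|m-k|/2}N(\Delta_kH)\,,
\]
and so $\|Q\|\lesssim N(H)$. Finally, we apply both sides of~\eqref{cone} to
$Q=\chi H-\Pi$:
\[
N(Q)\lesssim\|Q\|+\big\|\,||x|-1|^{1/2}H\big\|+\big\|\,||x|-1|^{1/2}\Pi\big\|
\lesssim N(H)\,.
\]
This proves~\eqref{goal}.
\end{proof}

\section{Estimates on the damped wave flow}\label{wave}

In this section $v$ is a given field with $\Div v=0$, continuous in time with values
in every Sobolev space. All electromagnetic fields satisfy $\Div B=0$.

\begin{lem}\label{semigroup}
One has $\|F\|_X\approx\|(PE,B)\|_W+\|(1-P)E\|_\K$. Moreover, for $t\geq0$, and for
$Z=X$ or $Z=H^s$,
\[
\|e^{tL}S_1F\|_X\lesssim\|F\|_X\,,\qquad
\|e^{tL}(1-S_1)F\|_Z\lesssim e^{-t/8}\|F\|_Z\,.
\]
\end{lem}

\begin{proof}
We have $e^{tL_0}=U(t)\Pi_++U(-t)\Pi_-+\Pi_0$, where the spectral projections are
smooth multipliers of degree zero, and $\Pi_0F=((1-P)E,0)$. They are bounded on $\K$,
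and $U(t)\Pi_\pm=\Pi_\pm e^{\pm tL_0}$. This gives the equivalence of norms.

On the range of $\Pi_0$, $e^{tL}$ is multiplication by $e^{-t}$. On the range of
$\Pi_++\Pi_-$, the symbol of $(L+\frac12)^2$ is $\frac14-|\xi|^2$, so that
\[
e^{tL}=e^{-t/2}\Big(\cos t\nu+\frac{\sin t\nu}{\nu}\big(L+\tfrac12\big)\Big)\,,
\qquad\nu=\sqrt{|\xi|^2-\tfrac14}\,.
\]
On $|\xi|\geq1$, the function $\nu-|\xi|$ is a symbol of order $-1$. Hence
\[
e^{tL}(1-S_1)=e^{-t/2}\sum_\pm U(\pm t)\,m_\pm(t,D)\,,
\]
where $m_\pm$ satisfy~\eqref{Mikhlin} with $M\lesssim(1+t)^4$. As $U(\pm t)$ has norm
at most $e^{t/4}$ on $W$, and is unitary on $H^s$, the second estimate follows.

On $\frac18\leq|\xi|\leq2$, the symbol of $e^{tL}$ and its derivatives decay
exponentially in $t$. On $|\xi|\leq\frac14$, it is a sum of terms
$e^{t\lambda_\pm}$ times smooth symbols independent of $t$, with
$\lambda_\pm=-\frac12\pm\sqrt{1/4-|\xi|^2}$. Here $\lambda_-\leq-\frac12$,
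$\lambda_+\leq-|\xi|^2$ and $|\partial^\alpha\lambda_+|\lesssim|\xi|^{2-|\alpha|}$.
So $e^{tL}S_1$ satisfies~\eqref{Mikhlin} uniformly in $t$, which gives the first
estimate.
\end{proof}

\begin{prop}\label{propagation}
Let $F$ be a solution of~\eqref{Maxwell} with $F(0)\in H^1$. For $0\leq s\leq1$,
\begin{equation}\label{Hs}
\|F(t)\|_{H^s}\leq\|F(0)\|_{H^s}\exp\Big(C\int_0^t\|v\|_\A\,d\tau\Big)\,.
\end{equation}
For $0\leq t_0\leq t$,
\begin{equation}\label{X}
\begin{aligned}
\|F(t)\|_X\lesssim{}&\|F(t_0)\|_X\\
&+\Big(\|\nabla v\|_{L^2([t_0,t];L^2)}
+\int_{t_0}^te^{-\frac{t-\tau}8}\|v\|_\A\,d\tau\Big)\sup_{[t_0,t]}\|F\|_X\,.
\end{aligned}
\end{equation}
Finally, if $0\leq\tau\leq t$, $r>0$ and
$\Gamma\geq\exp\big(2\int_\tau^t(1+\|v\|_{L^\infty})\big)$, then
\begin{equation}\label{speed}
\int_{|x-y|<r}|F(\tau)|^2\,dx\leq\Gamma\int_{|x-y|<r+t-\tau}|F(t)|^2\,dx\,.
\end{equation}
\end{prop}

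\begin{proof}
The semigroup $e^{tL}$ is a contraction on $H^s$, so~\eqref{Hs} follows
from~\eqref{algebra} and Gr\"onwall's lemma.

For~\eqref{X}, Lemma~\ref{semigroup} bounds $e^{(t-t_0)L}F(t_0)$. Let $G$ be the
Duhamel integral of $(v\times B,0)$ from $t_0$ to $t$. Proposition~\ref{mult} gives
\[
\|(v\times B,0)\|_X\lesssim\|v\times B\|_W\lesssim\|v\|_\A\|F\|_X\,,
\]
and this handles $(1-S_1)G$ by Lemma~\ref{semigroup}. The energy estimate for
$e^{tL}$, in which the damping absorbs the source, gives
$\|G(t)\|\leq\|v\times B\|_{L^2([t_0,t];L^2)}$. We conclude because
$\|S_1G\|_X\lesssim\|G\|$ by~\eqref{embed}, and
$\|v\times B\|\lesssim\|\nabla v\|\,\|B\|_\K$ by~\eqref{Hardy}.

For~\eqref{speed}, we use Poynting's identity
\[
\tfrac12\partial_t|F|^2+\Div(E\times B)=-(E+v\times B)\cdot E\,.
\]
Since $2|E\times B|\leq|F|^2$, the integral $I(\theta)$ of $|F(\theta)|^2$ over
$\{|x-y|<r+\theta-\tau\}$ satisfies $I'\geq-2(1+\|v\|_{L^\infty})I$.
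\end{proof}

\section{Parabolic regularity}\label{parabolic}

We first estimate the Stokes flow driven by a force which is dominated as
in~\eqref{speed}.

\begin{lem}\label{stokes}
Let $V\geq0$ and $\kappa=\sup_y\int V(x)|x-y|^{-1}dx$. Suppose that
$0\leq t-t_1\leq1$ and that
\[
\int_{|x-y|<r}|f(\tau)|\,dx\leq\int_{|x-y|<r+t-\tau}V\,dx
\]
for all $y$, $r$ and $\tau\in[t_1,t]$. Then
$z=\int_{t_1}^te^{\mu(t-\tau)\Delta}Pf(\tau)\,d\tau$ satisfies
$\|z\|_\A\lesssim\kappa$.
\end{lem}

\begin{proof}
Let $\theta=t-\tau$. Writing a radial decreasing kernel $k$ as a superposition of
indicator functions of balls, we obtain
\[
\int k(|x-a|)\,|f(\tau,a)|\,da\leq\int k\big((|x-a|-\theta)_+\big)V(a)\,da\,.
\]
Since $\theta\leq\sqrt\theta$, we have
$\sqrt\theta+(r-\theta)_+\geq\max(\sqrt\theta,r)$. We use the
bounds~\eqref{Oseen} on the Oseen kernel and integrate in $\theta$, to get
\[
|z(x)|\lesssim\int\frac{V(a)}{|x-a|}\,da\leq\kappa\,,\qquad
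|\nabla z(x)|\lesssim\int\frac{V(a)}{|x-a|^2}\,da\,.
\]

The remaining step is a classical type of potential estimate (compare~\cite{MV}).
Let $\delta=|a-b|$. Where $|x-a|\leq|x-b|$, we have
\[
|x-a|^{-2}|x-b|^{-2}\lesssim|x-a|^{-2}(|x-a|+\delta)^{-2}\,.
\]
The right side is radial about $a$ and has integral $C/\delta$. By Newton's theorem,
its potential at $y$ is at most $C/(\delta|a-y|)$. By symmetry in $a$ and $b$,
\[
\int\frac{|\nabla z(x)|^2}{|x-y|}\,dx\lesssim
\iint\frac{V(a)V(b)}{|a-b|\,|a-y|}\,da\,db\leq\kappa^2\,.\qedhere
\]
\end{proof}

The convection term is only integrable in time. To keep that integrability, we
include the magnetic drag $(v\times B)\times B$ in the linear propagator.

\begin{prop}\label{velocity}
There is $c_0\in(0,1]$ with the following property. Let $F\in C([0,T];H^2)$ satisfy
$\|F(t)\|_\K\leq\eps$, and satisfy~\eqref{speed} whenever $0\leq t-\tau\leq1$, with a
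constant $\Gamma\geq1$ such that $\Gamma\eps^2\leq c_0$. Let $v$ solve
\[
\partial_tv-\mu\Delta v=S_n^2P\big((E+v\times B)\times B+g\big)\,,\qquad
v(0)=S_nu_0\,,
\]
with $g\in C([0,T];L^2)$. Then
\[
\|v(t)\|_\A\leq\alpha_1(t)+\alpha_2(t)+C\Gamma\eps^2\,,
\]
where $\alpha_1,\alpha_2\geq0$, $\alpha_2$ vanishes on $[0,1]$ and, with all time
norms taken on $[0,T]$,
\begin{align*}
\|\alpha_1\|_{L^1}&\lesssim\|u_0\|+\|g\|_{L^1\dot B^{-1/2}_{2,1}}
+\eps\|E\|_{L^2L^2}\,,\\
\|\alpha_2\|_{L^2}&\lesssim\|\nabla v\|_{L^2L^2}+\eps\|E\|_{L^2L^2}\,.
\end{align*}
\end{prop}

\begin{proof}
Fix $p=\frac65$ and $\gamma=\frac14+\frac1p>1$, and define
\[
\Psi_h(\theta)=\theta^{-\gamma}\|\nabla e^{\mu\tau\Delta}h\|_{L^p_\tau([0,\theta];L^2)}\,.
\]
Then
\begin{equation}\label{Psi}
\Psi_h(\theta)\lesssim\min\big(\theta^{-\frac14}\|\nabla h\|,\theta^{-\frac34}\|h\|\big)\,,
\qquad\int_0^\infty\Psi_h\,d\theta\lesssim\|h\|_{\dot B^{-1/2}_{2,1}}\,.
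\end{equation}
The last bound follows by integrating and summing
\[
\Psi_{\Delta_kh}(\theta)\lesssim2^k\theta^{-1/4}\min\big(1,(2^{2k}\theta)^{-1/p}\big)
\|\Delta_kh\|\,.
\]

\emph{The linear problem.} Let $\delta\in\{0,1\}$, and let $h\in L^2$ have spectrum
in $\{|\xi|\leq2^n\}$. In the space of such functions, consider the linear
differential equation
\[
\partial_tz-\mu\Delta z=S_n^2Pf\,,\qquad f=(\delta E+z\times B)\times B\,,\qquad
z(t_0)=h\,.
\]
We claim that, for $0<\theta\leq\min(1,T-t_0)$,
\begin{equation}\label{linear}
\|z(t_0+\theta)\|_\A\lesssim\Psi_h(\theta)
+\delta\big(\theta^{-3/4}\eps\|E\|_{L^2([t_0,t_0+\theta];L^2)}+\Gamma\eps^2\big)\,.
\end{equation}
Two applications of~\eqref{Hardy} give
$\|f\|_{\dot H^{-1}}\lesssim\eps^2\|\nabla z\|+\delta\eps\|E\|$. If $c_0$ is small,
maximal regularity~\eqref{maximal} allows us to absorb the first term, and we obtain
\[
\|f\|_{L^p([t_0,t_0+\theta];\dot H^{-1})}\lesssim
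D(\theta):=\theta^\gamma\Psi_h(\theta)+\delta\eps\|E\|_{L^p([t_0,t_0+\theta];L^2)}\,.
\]
Note that $D$ is non-decreasing.

We cut Duhamel's formula at the time $t_0+\theta/2$. Since
$\dot B^{3/2}_{2,1}\subset\A$, the operator $e^{\mu\tau\Delta}$ maps $\dot H^1$ and
$\dot H^{-1}$ to $\A$, with norms $O(\tau^{-1/4})$ and $O(\tau^{-5/4})$. The function
$\|\nabla e^{\mu\tau\Delta}h\|$ is non-increasing. Hence the free term and the first
half of the integral are $O(\theta^{-\gamma}D(\theta))$ in $\A$.

Let $b(\theta)=\|z(t_0+\theta)\|_\A$ and $b^*=\sup_{[\theta/2,\theta]}b$. On the
second half, $|f|\leq(\delta+b^*)|F|^2$. By~\eqref{speed}, Lemma~\ref{stokes}
applies with $V=\Gamma(\delta+b^*)|F(t_0+\theta)|^2$. Altogether,
\[
b(\theta)\lesssim\theta^{-\gamma}D(\theta)
+\Gamma\eps^2\Big(\delta+\sup_{[\theta/2,\theta]}b\Big)\,.
\]
The function $b$ is bounded, because $z$ has compact spectrum. We multiply by
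$\theta^\gamma$, take the supremum over smaller values of $\theta$, and absorb the
last term when $c_0$ is small. This gives
$b(\theta)\lesssim\theta^{-\gamma}D(\theta)+\delta\Gamma\eps^2$, and~\eqref{linear}
follows from H\"older's inequality.

\emph{Superposition.} Let $\max(0,t-1)\leq t_0<t$. Then $v(t)$ is the solution with
$\delta=1$ and datum $v(t_0)$, plus the integral over $\tau\in[t_0,t]$ of the
solutions with $\delta=0$ and datum $S_n^2Pg(\tau)$ at time $\tau$. Thus
\begin{align*}
\|v(t)\|_\A\lesssim{}&\Psi_{v(t_0)}(t-t_0)
+(t-t_0)^{-3/4}\eps\|E\|_{L^2([t_0,t];L^2)}\\
&+\Gamma\eps^2+\int_0^t\Psi_{g(\tau)}(t-\tau)\,d\tau\,.
\end{align*}
By~\eqref{Psi}, the last term has the bound required of $\alpha_1$. For $t\leq1$, we
take $t_0=0$. The first two terms are then
$O(t^{-3/4}(\|u_0\|+\eps\|E\|_{L^2L^2}))$, and we add them to $\alpha_1$. For $t>1$,
we average over $t_0\in[t-1,t-\frac12]$. They are then bounded by
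\[
\alpha_2(t):=C\|\nabla v\|_{L^2([t-1,t];L^2)}+C\eps\|E\|_{L^2([t-1,t];L^2)}\,,
\]
and Fubini's theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

Let $(u,F)$ solve \eqref{fluid}--\eqref{Maxwell}, and put $M=1+\|u_0\|^2$. We may
decrease the constant $c_0$ of Proposition~\ref{velocity}, independently of the data.

\subsection*{Uniform bounds}

For a number $A$ to be chosen, set
\[
\Gamma=e^{2+2A}\,,\qquad\eps^2=\frac{c_0}{\Gamma(1+\E_0)}\,.
\]
Suppose that, for all $t\in[0,T]$,
\begin{equation}\label{bootstrap}
\|F(t)\|_X\leq\eps\,,\qquad\int_{\max(0,t-1)}^t\|v\|_{L^\infty}\,d\tau\leq A\,.
\end{equation}
By~\eqref{fluid} and~\eqref{Hardy},
\[
\frac12\frac d{dt}\|u\|^2+\mu\|\nabla u\|^2=-\int j\cdot(v\times B)\,dx
\lesssim\eps\|j\|\,\|\nabla u\|\,.
\]
As $\eps^2\|j\|_{L^2L^2}^2\leq\eps^2\E_0\leq1$, we get
$\|\nabla v\|_{L^2L^2}^2\lesssim M$. Since $E=j-v\times B$, we also get
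$\eps^2\|E\|_{L^2L^2}^2\lesssim M$. The product law~\eqref{product} gives
$\|v\cdot\nabla v\|_{\dot B^{-1/2}_{2,1}}\lesssim\|\nabla v\|^2$.

In view of~\eqref{speed}, Proposition~\ref{velocity} applies with
$g=-v\cdot\nabla v$. It provides $C_1\geq1$, independent of $A$ and $c_0$, such that
\begin{equation}\label{alpha}
\|v\|_\A\leq\alpha_1+\alpha_2+C_1c_0\,,\qquad
\int_0^T\big(\alpha_1+\alpha_2^2+\|\nabla v\|^2\big)\,d\tau\leq C_1M\,.
\end{equation}
The integral in~\eqref{bootstrap} is therefore at most $3C_1M$, and we choose
$A=4C_1M$.

Now cut $[0,T]$ into at most $1+C_1M/\eta^2$ intervals, on each of which the integral
in~\eqref{alpha} is at most $\eta^2\leq1$. On such an interval, the bracket
in~\eqref{X} is at most $4\eta+8C_1c_0$. If $\eta$ and $c_0$ are small enough, the
last term of~\eqref{X} is absorbed, so $\|F\|_X$ grows at most by a fixed factor on
each interval. It follows that
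\begin{equation}\label{growth}
\sup_{[0,T]}\|F\|_X\leq e^{CM}\|F_0\|_X\,.
\end{equation}
If $C_*$ is large, \eqref{small} makes the right side, as well as
$\|S_nF_0\|_X$, smaller than $\eps/2$. Both inequalities in~\eqref{bootstrap} thus
hold for small $T$ and are strictly improved. The quantities involved are continuous
in time. Hence \eqref{bootstrap}, \eqref{alpha} and~\eqref{growth} hold for all $T$
and all $n$.

\subsection*{Compactness}

We restore the index $n$, and fix $T<\infty$. The following argument only
uses~\eqref{energy} and a uniform bound on $v_n$ in $L^1([0,T];\A)$.

Equation~\eqref{Maxwell} is linear in $F$. For each $m$, we split $F_n$ into the
solutions with data $S_nS_mF_0$ and $S_n(1-S_m)F_0$. By~\eqref{Hs}, the first is
bounded in $L^\infty([0,T];H^1)$ for fixed $m$. The second is
$O(\|(1-S_m)F_0\|)$ in $L^\infty([0,T];L^2)$. Both bounds are uniform in $n$, so
$\{F_n(t)\}$ is relatively compact in $L^2_{\rm loc}$ for each $t$. Moreover,
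$\partial_tF_n=L_0F_n-(j_n,0)$ is bounded in $L^2([0,T];H^{-1})$. By Ascoli's
theorem, a subsequence of $F_n$ converges in $C([0,T];L^2_{\rm loc})$ to some $F$.

Similarly, $\partial_tu_n$ is bounded in $L^2([0,T];H^{-3})$. By the Aubin--Lions
lemma, we may assume that $u_n$ and $v_n$ converge to some $u$ in
$L^2([0,T];L^2_{\rm loc})$, and that $u_n(t)\rightharpoonup u(t)$ for every $t$. Then
$j_n\rightharpoonup j=E+u\times B$ in $L^2L^2$. Therefore
\[
j_n\times B_n\to j\times B\,,\qquad v_n\otimes v_n\to u\otimes u
\]
in the sense of distributions. These products are bounded in $L^2([0,T];L^1)$, and
$S_n\varphi\to\varphi$ in $W^{1,\infty}$ for test functions $\varphi$, so the
truncation in~\eqref{fluid} disappears in the limit.

A diagonal argument gives a global solution of~\eqref{NSM}. It
inherits~\eqref{energy}, the bound~\eqref{growth} and the bound in
$L^1_{\rm loc}L^\infty$ by lower semicontinuity. Since $j\in L^2L^2$, Duhamel's
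formula shows that $F\in C(\R^+;L^2)$.

\subsection*{Additional regularity}

By Fatou's lemma, it suffices to prove the remaining bounds uniformly for the
approximate solutions. Let $0<s\leq1$ and $y(t)=\|(1-S_1)F(t)\|_{H^s}$.
By~\eqref{algebra}, and by the inequalities of Sobolev and Bernstein for
$v\times S_1B$,
\begin{equation}\label{source}
\|v\times B\|_{H^s}\lesssim\|v\|_\A\,y+\E_0^{1/2}\|\nabla v\|\,.
\end{equation}
Lemma~\ref{semigroup} then gives, for some $C_2$,
\[
y(t)\leq C_2e^{-t/8}\|F_0\|_{H^s}
+C_2\int_0^te^{-\frac{t-\tau}8}\big(\|v\|_\A\,y+\E_0^{1/2}\|\nabla v\|\big)\,d\tau\,.
\]
If $c_0$ is small, \eqref{alpha} implies
$C_2\int_\tau^t\|v\|_\A\leq CM+(t-\tau)/16$. Gr\"onwall's lemma yields
\[
y(t)\leq e^{CM}\Big(e^{-t/16}\|F_0\|_{H^s}
+\E_0^{1/2}\int_0^te^{-\frac{t-\tau}{16}}\|\nabla v\|\,d\tau\Big)\,.
\]
So $y$ is bounded in $(L^2\cap L^\infty)(\R^+)$. As $F$ is bounded in $L^\infty L^2$
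and $E$ in $L^2L^2$, this bounds $F$ in $L^\infty H^s$ and $E$ in $L^2H^s$.

Suppose now that $F_0\in H^{1/2}$. By~\eqref{alpha} and~\eqref{source},
$\|j\|_{\dot H^{1/2}}$ is bounded in $(L^1+L^2)(\R^+)$. By~\eqref{product}, so is the
norm of $j\times B-v\cdot\nabla v$ in $\dot B^{-1/2}_{2,1}$. The heat
estimates~\eqref{heat} then bound $v$ in
$L^1\dot B^{3/2}_{2,1}+L^2\dot B^{3/2}_{2,1}$.

Finally, let $1<s<\frac32$. For $v=v_1+v_2$, \cite[Proposition~2.1]{AG} states that
\[
\|F\|_{L^\infty\dot H^s}^2+\|E\|_{L^2\dot H^s}^2\lesssim\|F(0)\|_{\dot H^s}^2
\exp\Big(C\|v_1\|_{L^1\dot B^{3/2}_{2,1}}+C\|v_2\|_{L^2\dot B^{3/2}_{2,1}}^2\Big)\,.
\]
This covers the remaining range and completes the proof. \qed

\section{Proof of Theorem~\ref{local}}\label{proof2}

By the compactness argument above, it is enough to bound $v$ in $L^1([0,T];\A)$ for
some $T\in(0,1]$ independent of $n$. Let $M=1+\E_0$, and suppose that
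\begin{equation}\label{bootstrap2}
\int_0^T\|v\|_\A\,d\tau\leq A\,,
\end{equation}
where $A$ will be a fixed multiple of $M$. Set $\Gamma=e^{2+2A}$ and
$\eps^2=c_0/\Gamma$.

We write $F=F^\flat+F^\sharp$, where the two fields solve~\eqref{Maxwell} with data
$S_nS_mF_0$ and $S_n(1-S_m)F_0$. Cutting $[0,T]$ into $O(A+M)$ intervals, as in the
proof of~\eqref{growth}, we deduce from~\eqref{X} that
\[
\sup_{[0,T]}\|F^\sharp\|_X\leq e^{C(A+M)}\|(1-S_m)F_0\|_X\,.
\]
By assumption, we can fix $m$ so that the right side is at most $\eps$. Below, $K$
denotes constants depending on $A$, $m$ and $\E_0$, but not on $n$ or $T$.
By~\eqref{Hs}, $\|F^\flat\|_{H^1}+\|F^\sharp\|\leq K$ on $[0,T]$.

We apply Proposition~\ref{velocity} to the field $F^\sharp$, with
\[
g=-v\cdot\nabla v+j\times B^\flat+j^\flat\times B^\sharp\,,\qquad
j^\flat=E^\flat+v\times B^\flat\,.
\]
By~\eqref{product}, the first two terms have norms $O(M)$ and $O(KT^{1/2})$ in
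$L^1([0,T];\dot B^{-1/2}_{2,1})$. For the third, \eqref{Hardy} and~\eqref{algebra}
give
\[
\|j^\flat\times B^\sharp\|_{L^1}\leq K(1+\|\nabla v\|)\,,\qquad
\|j^\flat\times B^\sharp\|\leq K(1+\|v\|_\A)\,.
\]
Bernstein's inequality implies
$\|f\|_{\dot B^{-1/2}_{2,1}}\lesssim\|f\|_{L^1}^{1/3}\|f\|^{2/3}$. By H\"older's
inequality in time, the third term thus has norm at most $KT^{1/6}$. Lastly,
$\|E^\sharp\|_{L^2([0,T];L^2)}\leq KT^{1/2}$. We conclude that
\[
\int_0^T\|v\|_\A\,d\tau\leq C_3M+KT^{1/6}\,,
\]
where $C_3$ does not depend on $A$ or $m$.

Choose $A=3C_3M$, then $m$ as above, and then $T$ such that $KT^{1/6}\leq C_3M$. On
every interval $[0,T']\subset[0,T]$ where~\eqref{bootstrap2} holds, it holds with
$2A/3$ in place of $A$. By continuity, it holds on $[0,T]$. \qed

\appendix

\section{Littlewood--Paley decompositions and weighted spaces}

Fix a smooth radial function $0\leq\psi\leq1$, equal to $1$ on $|\xi|\leq\frac12$ and
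supported in $|\xi|\leq1$. We set
\[
S_k=\psi(2^{-k}D)\,,\qquad\Delta_k=S_{k+1}-S_k\,,\qquad
\widetilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}\,,
\]
and $\|f\|_{\dot B^s_{2,1}}=\sum_k2^{ks}\|\Delta_kf\|$. As the norms of $\K$, $\A$, $W$
and $X$ are translation invariant, the operators $S_k$ are uniformly bounded on these
spaces.

\subsection*{Weighted multipliers}

For $|a|<3$, the weight $|x-y|^a$ belongs to the Muckenhoupt class $A_2$.
By~\cite{KW}, a symbol such that
\begin{equation}\label{Mikhlin}
|\partial^\alpha m(\xi)|\leq M|\xi|^{-|\alpha|}\qquad(|\alpha|\leq4)
\end{equation}
defines an operator of norm at most $C_aM$ on $L^2(|x-y|^adx)$. Random signs and
duality then give the Littlewood--Paley inequalities in that space:
\[
\sum_k\|\Delta_kf\|_{L^2(|x-y|^a)}^2\lesssim\|f\|_{L^2(|x-y|^a)}^2\,,\qquad
\Big\|\sum_kf_k\Big\|_{L^2(|x-y|^a)}^2\lesssim\sum_k\|f_k\|_{L^2(|x-y|^a)}^2\,,
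\]
when $f_k$ has spectrum in an annulus $|\xi|\approx2^k$. Fourier multipliers commute
with $U(t)$, so these statements also apply to $N$ and $N_1$, and $m(D)$ is bounded on
$\K$ and $W$.

\subsection*{The Kato norm}

The fractional Hardy inequality, and the Hardy--Littlewood--Sobolev inequality in the
Fourier variable, give
\begin{equation}\label{embed}
\|f\|_\K\lesssim\|f\|_{\dot H^{1/2}}\,,\qquad\|f\|_\K\lesssim\|\hat f\|_{L^{3/2}}\,.
\end{equation}
In particular, $\dot B^{3/2}_{2,1}\subset\A$. Schur's test applied to
$|f|(-\Delta)^{-1}|f|$ gives
\begin{equation}\label{Hardy}
\|fg\|\lesssim\|f\|_\K\|\nabla g\|\,.
\end{equation}
By the Leibniz rule and interpolation, it follows that
\begin{equation}\label{algebra}
\|\chi g\|_{H^s}\lesssim\|\chi\|_\A\|g\|_{H^s}\qquad(0\leq s\leq1)\,.
\end{equation}

\subsection*{Other tools}

Let $A_1,A_2$ be non-negative self-adjoint operators, and let $\mathcal T$ be a
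bounded operator. If $\|A_1\mathcal Tf\|\leq M\|A_2f\|$ on the domain of $A_2$, the
Heinz--Kato inequality~\cite{Ka} states that
\begin{equation}\label{Heinz}
\|A_1^{1/2}\mathcal Tf\|\leq(M\|\mathcal T\|)^{1/2}\|A_2^{1/2}f\|\,.
\end{equation}

For $s_1,s_2<\frac32$ with $s_1+s_2>0$, one has~\cite[Section~2.6]{BCD}
\begin{equation}\label{product}
\|fg\|_{\dot B^{s_1+s_2-3/2}_{2,1}}\lesssim\|f\|_{\dot H^{s_1}}\|g\|_{\dot H^{s_2}}\,.
\end{equation}

The kernel $\mathcal O_\theta$ of $e^{\mu\theta\Delta}P$
satisfies~\cite[Chapter~11]{LR}
\begin{equation}\label{Oseen}
|\mathcal O_\theta(x)|\lesssim(\sqrt\theta+|x|)^{-3}\,,\qquad
|\nabla\mathcal O_\theta(x)|\lesssim(\sqrt\theta+|x|)^{-4}\,.
\end{equation}

Let $z(t)=\int_0^te^{\mu(t-\tau)\Delta}f(\tau)\,d\tau$. For $1<p<\infty$, and uniformly
in the time interval, de Simon's theorem~\cite{dS} gives
\begin{equation}\label{maximal}
\|\nabla z\|_{L^pL^2}\lesssim\|f\|_{L^p\dot H^{-1}}\,.
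\end{equation}
Finally, by~\cite[Proposition~3.1 and Section~4]{AG},
\begin{equation}\label{heat}
\begin{gathered}
\|z\|_{L^r\dot B^{3/2}_{2,1}}\lesssim\|f\|_{L^r\dot B^{-1/2}_{2,1}}\qquad(r=1,2)\,,\\
\|e^{\mu t\Delta}(1-S_0)u_0\|_{L^1\dot B^{3/2}_{2,1}}
+\|e^{\mu t\Delta}S_0u_0\|_{L^2\dot B^{3/2}_{2,1}}\lesssim\|u_0\|\,.
\end{gathered}
\end{equation}

\end{document}
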